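\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cro}{\operatorname{cr}}

\title{On Optimal 4- and 5-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing is $k$-planar if each edge takes part in at most $k$ crossings. The densest $k$-planar multigraphs without homotopic edges have been characterized for $k\le 3$, the cases $k=2,3$ being due to Bekos, Kaufmann and Raftopoulou.

We characterize them for $k=4$ and $k=5$. A $4$-planar drawing has the maximum number $6(n-2)$ of edges if and only if, up to homotopy, its uncrossed edges divide the sphere into hexagons, each with all nine diagonals. A $5$-planar drawing has the maximum number $6.4(n-2)$ of edges if and only if, up to homotopy, they divide it into dodecagons, each with one of two patterns of $26$ diagonals. Both theorems hold on every closed surface. For large $k$ there is no characterization of this form.
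\end{abstract}

\section{Introduction}

Among the graph classes that relax planarity, the $k$-planar graphs are central, not least because their densities enter the constant of the Crossing Lemma. For $k=1,2,3,4$ the upper bounds on the number of edges are $4n-8$ and $5n-10$~\cite{PT}, $5.5n-11$~\cite{PRTT} and $6n-12$~\cite{Ack}. They remain valid when non-homotopic parallel edges are allowed; see~\cite{BKR16} for $k=3$, and~\cite{GKT}, which reports a result of B\"ungener, for $k=4$. Graphs that attain such a bound are called \emph{optimal}.

Optimal $1$-planar graphs are quadrangulations with both diagonals in each face~\cite{BSW}. Bekos, Kaufmann and Raftopoulou~\cite{BKR17} proved that optimal $2$-planar graphs consist of pentagons with five diagonals, and optimal $3$-planar graphs of hexagons with eight. They asked whether optimal $4$-planar graphs, or optimal $k$-planar graphs in general, at least contain a triangulated planar subgraph. B\"ungener and Kaufmann~\cite{BK} later described the dense drawings for $k\le3$. We know of no published characterization for any $k\ge4$. For $k=5$, B\"ungener, Franz, Kaufmann and Pfister~\cite{BFKP} proved the bound $7(n-2)$ for simple drawings. They also found by computer a $5$-planar dodecagon with $26$ diagonals, which yields multigraphs with $6.4n-O(1)$ edges.

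In this paper we characterize optimal $4$- and $5$-planar graphs; see Theorems~\ref{thm:4} and~\ref{thm:5}. The faces are complete hexagons for $k=4$, and dodecagons of two explicit types for $k=5$. The theorems describe every optimal drawing up to homotopy, and they hold on all closed surfaces. Self-loops, crossings of adjacent edges and multiple crossings are allowed. We assume no density bound: the bounds $6(n-2)$ and $6.4(n-2)$ come out of the proofs. In particular, the question of~\cite{BKR17} has a positive answer for $k=4,5$.

Counting ends of edges in the faces of a plane subgraph goes back to~\cite{PT,PRTT}, and rerouting an edge around a crossing is a standard tool of~\cite{PRTT,BKR16,BKR17}. Our plane subgraph uses only edges with at most $k-3$ crossings. Each of its corners then contains at most $k$ edges, which leaves only small polygons to examine.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:prop} proves the properties common to both values of $k$. Sections~\ref{sec:4} and~\ref{sec:5} contain the characterizations. Section~\ref{sec:more} gives consequences, the failure for large $k$, and open problems.

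\section{Preliminaries}\label{sec:pre}

Let $\Sigma$ be a closed connected surface of Euler characteristic $\chi$, orientable or not. Drawings in the plane correspond to the sphere, where $\chi=2$. Let $G$ be a multigraph with vertex set $V$, with $n>\max\{\chi,0\}$ vertices and with $m$ edges. In a \emph{drawing} of $G$ on $\Sigma$, the edges are curves without self-crossings and without vertices in their interiors. They meet in finitely many proper crossings, no three at one point.

All drawings are \emph{non-homotopic}~\cite{PTT}: no two edges are homotopic and no self-loop is contractible, where homotopies fix the endpoints and do not pass through vertices. Two drawings are \emph{homotopic} if their corresponding edges are. On any surface, a drawing is \emph{$k$-planar} if each edge has at most $k$ crossings. Its uncrossed edges form the \emph{true-planar skeleton}. We call a $4$-planar drawing \emph{optimal} if $m=6(n-\chi)$, and a $5$-planar one if $m=\frac{32}5(n-\chi)$. A graph is optimal if it has an optimal drawing.

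The \emph{faces} of a set of pairwise non-crossing edges are the components left when these edges and $V$ are removed from $\Sigma$. Let $h(F)$ be the number of sides of a face $F$, where an edge with $F$ on both sides counts twice. This is also the number of its corners. With $\alpha(F)=h(F)-2\chi(F)$, Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_F\alpha(F)=2(n-\chi).
\end{equation}
If $F$ is an open disc, we call it a \emph{polygon}; its boundary may repeat vertices and edges. Then $h(F)\ge3$ and $\alpha(F)=h(F)-2$. Every other face has $\alpha(F)\ge h(F)$ and $\alpha(F)>0$.

We use the following standard facts~\cite[Chapter~1]{FM}. The surface $\Sigma\setminus V$ has a complete hyperbolic metric of finite area, and its universal cover is a disc. Each lift of an edge joins two distinct points of the boundary circle, and different lifts have different pairs of endpoints. Each edge is homotopic to a geodesic.

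Two lifts whose endpoints alternate on the circle must cross. A drawing is \emph{taut} if such lifts cross exactly once and no other lifts cross. Replacing the edges by geodesics and perturbing multiple crossing points makes any drawing taut. This creates no self-crossing and increases the number of crossings of no edge.

\emph{All local arguments below take place in the universal cover of a taut drawing.} There we again speak of vertices and edges. An edge $uv$ is determined by its endpoints, and the corners of a polygon are distinct vertices. For any two vertices $u,v$, let $\cro(uv)$ be the number of edges whose endpoints alternate with $u,v$.

An \emph{exchange} in a taut $k$-planar drawing replaces one edge by an edge of a new homotopy class, so that the result, made taut, is $k$-planar and has fewer crossings. A taut drawing is \emph{reduced} if it admits no exchange. Finitely many exchanges make any taut drawing reduced, and they do not change $m$.

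\begin{lemma}\label{lem:corner}
In a reduced drawing, let $ab$ be the first edge crossed by an edge $f$ that starts at $u$. Then $ua$ and $ub$ are edges.
\end{lemma}
\begin{proof}
Follow $f$ from $u$ to the crossing, and then $ab$ to $a$. The first part of this curve contains no crossing, so the projection of the curve to $\Sigma$ does not cross itself. Pushed slightly off $f$, the curve has a proper subset of the crossings of $ab$. If $ua$ were not an edge, replacing $ab$ by this curve would be an exchange. The same holds for $ub$.
\end{proof}

\section{Properties of reduced 4- and 5-planar drawings}\label{sec:prop}

Fix a reduced $k$-planar drawing with $k\in\{4,5\}$. Its \emph{frame} is a fixed inclusion-maximal set of pairwise non-crossing edges with at most $k-3$ crossings each. So an edge with at most $k-3$ crossings that crosses no frame edge is a frame edge. Unless stated otherwise, faces are those of the frame.

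The frame cuts the other edges into \emph{pieces}. A \emph{chord} is a whole edge, a \emph{stick} runs from a corner to an interior point of a side, and a \emph{pass} runs between two sides. The \emph{depth} of a stick is the number of its crossings in the interior of its face. An edge that crosses the frame has two sticks, called \emph{partners}. Their depths sum to at most $k-1$, and to at most $k-2$ if the edge crosses the frame more than once. Let $d(v)$ be the number of chords and sticks at a corner $v$.

Fix a vertex $v$ and order the other vertices linearly along the circle. An edge $vz$ outside the frame is crossed. We call the first edge that it crosses, starting from $v$, its \emph{cap}.

\begin{property}\label{prp:cap}
Let $pq$ be the cap of $vz$, with $p<z<q$. Then
\begin{equation}\label{eq:cap}
k\ \ge\ |\{\text{edges }vy: p<y<q\}|+\cro(vp)+\cro(vq).
\end{equation}
If there is no frame edge $vy$ with $p\le y\le z$, then $\cro(vp)\ge k-2$. The symmetric statement holds for $q$.
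\end{property}
\begin{proof}
No other edge $xy$ has $x\le p$ and $q\le y$, since it would cross $vz$ before $pq$. So every edge that crosses $vp$ or $vq$ crosses $pq$, and no edge crosses both. This gives~\eqref{eq:cap}.

Suppose that $\cro(vp)\le k-3$. By Lemma~\ref{lem:corner}, $vp$ is an edge, and we may assume that it is not in the frame. Let $xy$, with $x<p<y$, be the first frame edge that it crosses from $v$. Both $vp$ and $pq$ cross $xy$. Hence $k=5$, no further edge crosses $xy$, and $y\le z$. We show that $vy$ is a frame edge.

An edge that crosses $vy$ either crosses $xy$, and then it is $pq$, or it crosses $vp$ before $xy$. At most one edge $e$ crosses $vp$ before $xy$. Neither $e$ nor $pq$ is in the frame, so it suffices to show that $vy$ is an edge. If $e$ does not exist, this is Lemma~\ref{lem:corner}.

Otherwise, follow $vp$ to its crossing with $xy$, and then $xy$ to $y$. The edge $pq$ crosses $vz$, $xy$ and $e$, so $pq$ and $vp$ are not lifts of the same edge. Hence the projection of our curve does not cross itself. Once $pq$ is deleted, the curve can be drawn with a single crossing, with $e$, and $e$ has lost its crossing with $pq$. If $vy$ were not an edge, this would be an exchange.
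\end{proof}

Since $2(k-2)+1>k$, every cap $pq$ has a frame edge $vy$ with $p\le y\le q$. In particular, every end of an edge outside the frame lies in a corner of a face.

In a triangle, each corner has at most $k-3$ sticks, and sticks from different corners cross. Two sticks at the same corner of a triangle with at least three sticks are called \emph{twins}. Twins occur only for $k=5$, and they have equal depth. For a side $g$ of a face, put $\pi(g)=0$ if $g$ is uncrossed, $\pi(g)=2$ if $g$ is crossed by twins of the face beyond $g$, and $\pi(g)=1$ otherwise.

\begin{property}\label{prp:deg}
A corner $v$ with sides $g,g'$ satisfies $d(v)+\pi(g)+\pi(g')\le k$.
\end{property}
\begin{proof}
Let $g=vw$ and $g'=vw'$ with $w<w'$. The cap $pq$ of an edge in this corner has $p\le w$ or $q\ge w'$. If $p\le w$, then
\[
|\{\text{edges }vy:p<y\le w\}|+\cro(vp)\ge\pi(g).
\]
This is clear for $p=w$. For $p<w$, the edge $g$ is counted. If moreover $\pi(g)=2$, then $pq$ is one of the twins in the triangle $vpw$. A third stick of that triangle starts at $v$ or crosses $vp$, so it is counted too. The symmetric inequality holds if $q\ge w'$.

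If some cap has both $p\le w$ and $q\ge w'$, then~\eqref{eq:cap} proves the property. Otherwise, consider the cap with $p\le w$ and largest $q$. It has $\cro(vq)\ge k-2$, so at most $2-\pi(g)$ edges of the corner have a cap with $p\le w$. Likewise, at most $2-\pi(g')$ have a cap with $q\ge w'$.
\end{proof}

\begin{property}\label{prp:short}
In a face that is not a triangle, let $s$ be a stick of depth $j\le k-3$ from a corner $u$ to a side $ab$. Then $ab$ is crossed twice, so $k=5$, and $j\ge1$. If $s$ is the first crossing of $ab$ from $a$, then $ua$ is the other side at $a$, and $d(a)+\cro(ua)\le j$.
\end{property}
\begin{proof}
As $ab$ has at most two crossings, $s$ is the first one from some end, say $a$. By Lemma~\ref{lem:corner}, $ua$ is an edge. Consider the region bounded by $ua$, $s$ and $ab$. Every edge that enters it through $ua$ or from $a$ crosses $s$, and no edge enters it from $u$. So $ua$ is a frame edge, it is the other side at $a$, and the inequality holds.

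If $ab$ is crossed only once, then $ub$ is a side for the same reason. If $j=0$, then $ub$ is an edge by Lemma~\ref{lem:corner}. Only the second edge through $ab$ can cross it, so again it is a side. In both cases the face would be a triangle.
\end{proof}

We need some notation for a polygon with $h$ corners and $c$ chords. A piece or a diagonal divides the corners other than its endpoints into two sets, and \emph{cuts off} each of them. The \emph{length} of a diagonal is one more than the size of the smaller set. The \emph{mass} $\mu(v)$ of a corner is $k$ minus its number of chords. It is non-negative by Property~\ref{prp:deg}, and the total mass is $M=kh-2c$.

Suppose that a set of chords covers all corners and is connected under the crossing relation. Then every stick or pass crosses one of them. If the chords that cross $k$ other chords contain such a set, we call the polygon \emph{blocked}. A blocked face has no sticks.

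\section{Characterization of optimal 4-planar graphs}\label{sec:4}

Let $k=4$. Every edge distributes a weight of $2$. A frame edge gives $1$ to each of its sides, and a chord gives $1$ to each of its ends. For an edge that crosses the frame, choose a stick of least depth. This depth is at most $1$, so the stick lies in a triangle by Property~\ref{prp:short}. It gets $2$ if its depth is $0$ and $\frac32$ otherwise, and its partner gets the rest. The \emph{load} $\ell(F)$ is the total weight in $F$, so the loads sum to $2m$.

\begin{lemma}\label{lem:4}
Every face satisfies $\ell(F)\le6\alpha(F)$. Equality holds only for a triangle with exactly two sticks, both of weight $\frac32$, and for a hexagon with nine chords and no sticks.
\end{lemma}
\begin{proof}
The sticks of a triangle cross pairwise. So a single stick weighs at most $2$, two sticks weigh at most $\frac32$ each, and three at most $\frac12$ each. This settles triangles. In other faces a stick weighs at most $\frac12$, and it weighs $0$ if its depth is $3$. If $F$ is not a polygon, then $\ell(F)\le5h(F)<6\alpha(F)$ by Property~\ref{prp:deg}.

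Let $F$ be a polygon with $h\ge4$ corners and $b$ sticks. The sticks cross different sides, so summing Property~\ref{prp:deg} gives $M\ge3b$. Thus
\[
\ell(F)\le5h-M+b/2\le5h-5M/6,
\]
and $\ell(F)<6\alpha(F)$ as soon as $5M/6>12-h$. This holds for $h=4$, where $M\ge12$, and for $h=5$, where $M\ge10$. It holds for $h=6$ unless all nine chords are present, and then $F$ is blocked.

Let $h\ge7$. Consider an inclusion-minimal set of $r\ge2$ corners cut off by a chord. Its corners have at most $2r-2$ ends of chords on their own side, and at most four others, so its mass is at least $2r-2\ge2$. If some chord has length at least $3$, then its two sides give $M\ge4$. Otherwise $M\ge2h$. This settles $h\ge9$. It also shows that $M$ is at least the number of chords of length $3$, since each of them cuts off two adjacent corners of total mass at least $2$.

We claim that $M\ge6$ for $h=7,8$. Otherwise $M\le4$ by parity, so $c\ge2h-2$ and at least five chords have length $3$ or more. Hence $h=8$ and some chord $e$ has length $4$. It divides $F$ into two pentagons with at least nine chords in total, so one of them is complete. A chord crossing $e$ has at least two crossings in the complete pentagon, and therefore at most one in the other. If both pentagons are complete, no chord crosses $e$. If one diagonal is missing, all chords crossing $e$ end at the same corner of that pentagon, so there are at most three. In both cases $c\le13$, a contradiction.

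This settles $h=8$. For $h=7$ it leaves only the possibility of equality, with $c=11$, two sticks of weight $\frac12$, and equality in Property~\ref{prp:deg} at every corner. A stick with at least two corners on either side would cross at least $7-3=4$ chords. So a stick cuts off a single corner $v$. It crosses all edges at $v$ and any edge through the other side at $v$. By the equality at $v$ its depth is $3$, so its weight is $0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:4}
A $4$-planar drawing has at most $6(n-\chi)$ edges. It is optimal if and only if it is homotopic to a drawing in which every face of the true-planar skeleton is a hexagon containing all nine diagonals.
\end{theorem}
\begin{proof}
By~\eqref{eq:euler}, such a drawing has $(n-\chi)/2$ hexagons, and so $(3+9)(n-\chi)/2$ edges. Conversely, make a given drawing taut and apply exchanges until a reduced drawing $\Gamma$ is reached. Lemma~\ref{lem:4} and~\eqref{eq:euler} give the bound.

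If $\Gamma$ is optimal, every face attains equality in Lemma~\ref{lem:4}. Then no stick weighs $\frac12$ or less, so no edge crosses the frame. Hence the frame is the true-planar skeleton, and all faces are hexagons with nine chords.

It remains to see that no exchange took place. Suppose that the last one replaced $e$ by $g$, and draw $e$ together with $\Gamma$ tautly. Since $e$ is not homotopic to an edge of $\Gamma$, it crosses the skeleton. Each of its two sticks crosses at least three chords of a hexagon. So $e$ has at least five crossings with edges other than $g$, a contradiction.
\end{proof}

\section{Characterization of optimal 5-planar graphs}\label{sec:5}

Let $k=5$. Let $H$ be the heptagon with corners $0,\dots,6$ and all diagonals except $03$ and $04$. Take two copies of $H$, glue them along their sides $06$ in one of the two possible ways, and join their corners $1$ by an edge, the \emph{bridge}. We call the two results the \emph{full dodecagons}. Each has $12+12+1+1=26$ diagonals. The bridge and the diagonals $02,05,14,36$ of both copies have five crossings, and all others have at most four.

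We begin with a lemma on chords alone.

\begin{lemma}\label{lem:convex}
Let $P$ be a convex polygon with $h\ge3$ corners and $c$ chords, in which every chord crosses at most five chords and every corner has at most five chords. Then $M=5h-2c\ge11$. Moreover:
\begin{enumerate}
\item[(i)] If $h=7$ and $M=11$, then $P$ is blocked or a copy of $H$.
\item[(ii)] If $h=9$ and $M=11$, then $P$ is blocked. At every corner with exactly two chords, one has five crossings and the other at least four.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h=3,4,5,6$ we have $M\ge15,16,15,12$, respectively.

Let $h=7$ and let at most two diagonals be missing. Each of the seven diagonals of length $3$ crosses six diagonals, so it is missing or crosses a missing one. A diagonal of length $2$ crosses only two of them, so we may assume that $03$ is missing. It crosses neither $04$ nor $36$. Hence a second diagonal is missing, and it is $04$, $36$, $15$ or $25$. Up to reflection, $P$ is $H$ or lacks $03$ and $25$. In the latter case $04,15,26,36$ block $P$.

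Now let $h\ge8$. Suppose that $M\le10$, or that $h=9$ and $M=11$.

\emph{Finding three corners of small mass.} Let a diagonal that crosses $\xi$ chords cut off a set $U$ of $r\ge2$ corners. If no other chord cuts off a subset of $U$ of size at least $3$, then the chords on this side have at most $4r-6$ ends in $U$. So $\mu(U)\ge r+6-\xi$.

Hence an inclusion-minimal set of $r\ge3$ corners cut off by a chord has mass at least $r+1$. For $r=4$ its mass is at least $6$. Indeed, mass $5$ needs $\xi=5$ and all ten ends. But then the two chords that cut off the first and the last two corners have three crossings each on this side, which forces $\xi\le4$.

Suppose that all chords have length at most $3$, and that $c_3$ of them have length $3$. Then $M\ge3h-2c_3$. Every corner has positive mass, and $c_3$ pairs of adjacent corners have mass at least $3$, so $2M\ge2h+c_3$. This gives $5M\ge7h$, contrary to our assumption.

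So some chord cuts off at least three corners on both sides. As $M<12$, some chord $ab$ cuts off three corners $u_1,u_2,u_3$, listed from $a$, of total mass $\mu_0\in\{4,5\}$. Call $au_2,au_3,u_1u_3,u_1b,u_2b$ the \emph{inner} diagonals. Choose the triple with $\mu_0$ minimum and, if possible, with all inner diagonals present. By the above, for every set $U$ of $r\ge2$ corners cut off by a diagonal that crosses $\xi$ chords,
\begin{equation}\label{eq:end}
\mu(U)\ge\min\{\mu_0,\ r+6-\xi\}.
\end{equation}
Also $\mu(U)\ge\mu_0$ if $r\ge3$ and the diagonal is a chord.

Call the chords that cross $ab$ \emph{outgoing}, and put $\sigma=9-\mu_0$. Either all inner diagonals are present and there are $\sigma$ outgoing chords, or there are five outgoing chords, $\sigma=4$, and exactly one inner diagonal is missing. By symmetry, the missing one is $au_2$ or $au_3$.

Let $w_1,\dots,w_N$, with $N=h-5$, be the remaining corners, listed from $a$ to $b$. Call a chord other than $ab$ \emph{outer} if it has no end at $u_1,u_2,u_3$. Let $o_p$ be the number of outer chords that separate $w_p$ from the triple. Thus $o_1$ and $o_N$ count the outer chords at $a$ and at $b$, and $o_N\le2$. An outgoing chord $u_iw_p$ crosses $ab$ and $o_p$ outer chords. It also crosses $2,3,2$ inner diagonals for $i=1,2,3$, or at least $1,2,2$ present ones if one is missing. Call it \emph{central} if $1<p<N$.

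\begin{claim}\label{clm:cases}
Up to reflection, one of the following holds.
\begin{enumerate}
\item[(a)] $o_1\le5-\sigma$.
\item[(b)] Some central chord ends at a corner $w_p$ with $o_p\le6-\sigma$.
\item[(c)] $\sigma=5$, the corners $u_1,u_3$ have three and two outgoing chords, and no two of these cross.
\item[(d)] An inner diagonal is missing, $u_1$ has three outgoing chords, and the other two are $u_2w_N$ and $u_3w_N$.
\end{enumerate}
\end{claim}
\begin{proof}
First let all inner diagonals be present. If $\sigma=4$, a central chord gives (b). If there is none, then an outgoing chord starts at $u_2$ or two of them cross, which gives (a).

Let $\sigma=5$. Each of $au_3$ and $u_1b$ crosses at most three outgoing chords. So up to reflection the numbers of outgoing chords at $u_1,u_2,u_3$ are $2,1,2$ or $3,0,2$. In the first case, the chord at $u_2$ gives (b) if it is central. If it ends at $w_1$, say, then it crosses an outgoing chord at $u_1$, which gives (a). In the second case, either (c) holds or some $u_3w_p$ crosses an outgoing chord at $u_1$. This gives (b) if $p>1$. If $p=1$, it crosses two of them, which gives (a).

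Now let an inner diagonal be missing, and suppose that (b) fails. Then no central chord starts at $u_2$ or $u_3$, or crosses another outgoing chord. If $u_2w_1$ or $u_3w_1$ is a chord, it follows that all five outgoing chords end at $w_1$ or $w_N$. Two of them cross, and one of these two is $u_2w_1$ or $u_3w_1$, which gives (a). Otherwise (d) holds, since $u_1$ has at most three outgoing chords.
\end{proof}

In case (d), suppose that $u_1w_N$ is a chord. It cuts off $u_2,u_3,b$, a triple of mass $5+\mu(b)$ with all its inner diagonals. By our choice of the triple,
\begin{equation}\label{eq:d}
\mu(b)\ge1,\quad\text{that is,}\quad o_N\le1.
\end{equation}

\emph{The cases $h=8,9$.} Here $N\in\{3,4\}$, and our assumption means $c\ge2N+9$. We have $c=6+\sigma+c'$, where $c'$ is the number of outer chords. Counting the possible outer chords that do not contribute to $o_1$ or $o_N$, respectively to $o_p$, gives
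\[
c'\le o_1+o_N+2N-5,\qquad c'\le o_p+2N-4\quad(1<p<N).
\]
So (a) and (b) yield $c\le2N+8$. So does (d) if $u_1w_N$ is a chord: by~\eqref{eq:d} there is at most one outer chord at $b$, there are at most two at $w_N$, and there are at most $2N-5$ others.

In (d) without $u_1w_N$, we have $N=4$ and $u_1$ is joined to $w_1,w_2,w_3$. We need $c'\ge7$, so $o_2=3$ and both $w_2b$ and $w_3b$ are chords. Then $w_1b$ is absent, as $o_4\le2$. Hence $w_2b$ crosses the three chords counted by $o_2$ and three outgoing chords, which is impossible.

In (c) we have $N=4$, and the outgoing chords are $u_1w_1,u_1w_2,u_1w_3,u_3w_3,u_3w_4$. We need $c'\ge6$, while $o_2,o_3\le2$. So the outer chords are $aw_2,aw_3,w_1w_3,w_2w_4,w_2b,w_3b$. The outgoing chords, $ab$ and $au_2$ have five crossings each and block $P$. The corners with two chords are $u_2,w_1,w_4$, and their chords have $(5,4)$, $(5,4)$ and $(5,5)$ crossings. This proves (ii).

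\emph{The case $h\ge10$.} We show that $M\ge11$ in each case of Claim~\ref{clm:cases}. In (c), outgoing chords at $u_1$ and $u_3$ cut off disjoint sets that contain $a,w_1,w_2$ and $b,w_N$, respectively. So $M\ge4+4+3$.

For a central chord ending at $w_p$, let $W=\{a,w_1,\dots,w_{p-1}\}$ and $W'=\{w_{p+1},\dots,w_N,b\}$. Let $\lambda$ be $o_p$ plus the number of outgoing chords ending in $W$, and define $\lambda'$ likewise. With $\varphi(2)=6$ and $\varphi(r)=r+5$ for $r\ge3$, we have
\begin{equation}\label{eq:W}
\mu(W)\ge\min\{\mu_0,\varphi(|W|)-\lambda\},\qquad
\mu(W')\ge\min\{\mu_0,\varphi(|W'|)-\lambda'\}.
\end{equation}
For $p\ge3$, the first bound is~\eqref{eq:end} for the diagonal $aw_p$. For $p=2$, the corners $a$ and $w_1$ have at most $4+\lambda$ chords together. The second bound is symmetric.

In (d), if $u_1w_N$ is a chord, then~\eqref{eq:d} gives $M\ge5+1+5$. Otherwise take the chord $u_1w_p$ with $p$ largest. It is central and cuts off $W$, and $p\ge3$, so $\mu(W)\ge5$. Also $\lambda'\le5$, so $\mu(W')\ge1$ and $M\ge11$.

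Suppose that (b) holds and (a) does not. Then $\lambda+\lambda'\le4+2o_p\le8$ and $\varphi(|W|)+\varphi(|W'|)\ge15$. If both minima in~\eqref{eq:W} are attained by their second terms, then $M\ge4+7$. Otherwise one of them equals $\mu_0$. Each second term is at least $3-o_p$. It is at least $4-o_p$ unless $u_2$ is joined to $w_1$ or $w_N$, which for $\sigma=5$ led to (a). So $M\ge5+5+1$ if $\sigma=4$, and $M\ge4+4+3$ if $\sigma=5$.

In (a) we have $\mu(a)\ge\sigma-3$. So $M\ge5+1+5$ if $\sigma=4$. If $\sigma=5$, then $M\ge4+2+4$, and equality requires a second triple of mass $4$ among the $w_p$, cut off by a chord. By the cases already treated, that triple is in case (a) too. So a corner $a'$ of mass $2$ outside both triples is joined by chords to the second triple. As $o_1=0$, we have $a'\ne a$, and $M\ge12$.
\end{proof}

We return to a reduced $5$-planar drawing. Every edge now distributes a weight of $10$. A frame edge gives $5$ to each side, and a chord gives $5$ to each end. We distinguish three types of sticks:
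\begin{itemize}
\item[A:] a stick in a triangle with at most two sticks, or a stick of depth $1$ in a face that is not a triangle;
\item[B:] a twin of depth $1$;
\item[C:] a twin of depth $2$.
\end{itemize}
An edge that crosses the frame uses the first applicable rule: one stick of type A gets $8$; one stick of type B gets $6$; one stick of type C gets $4$; one stick gets $5$. Its partner gets the rest. The loads $\ell(F)$ now sum to $10m$.

Every stick of depth at most $1$ has type A or B. If an edge crosses the frame only once, its two sticks are not both twins, since the frame edge would then be crossed three times. So the weight of a stick that is not of type A is as follows.
\begin{itemize}
\item At depth $4$ it is $2$.
\item At depth $3$ it is $2$, unless the partner has type B; then it is $4$.
\item At depth $2$ it is at most $5$, unless the partner has type C; then it is $6$.
\item For twins of depth $1$, $2$ and $3$ it is at most $6$, $4$ and $2$, respectively.
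\end{itemize}
In the two exceptional cases the edge crosses the frame only once.

\begin{lemma}\label{lem:tri}
A triangle has load at most $32$. In case of equality it has exactly three sticks: two twins of type B and weight $6$, and a third stick of weight $5$ and depth at least $2$.
\end{lemma}
\begin{proof}
We show that the sticks weigh at most $17$. Two sticks weigh at most $16$. With five or six sticks, each is a twin of depth at least $3$ or has depth $4$, so each weighs $2$. With four sticks, each is a twin of depth at least $2$ or has depth at least $3$, so each weighs at most $4$.

Let there be three sticks. One that is not a twin has depth at least $2$. If it weighs $6$, then the twin of its partner enters the triangle through the same side, as a pass. Suppose that the sticks start at different corners. A pass crosses one of them, which then weighs at most $4$, so the total is at most $16$ with a pass and at most $15$ without. Suppose that two of them are twins. A pass avoids their side, so it crosses both, and the total is at most $4+4+6$. Without a pass it is at most $6+6+5$.
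\end{proof}

\begin{lemma}\label{lem:big}
A face $F$ that is not a triangle satisfies $\ell(F)\le32\alpha(F)$. In case of equality, $F$ is a polygon with no stick of type A or of weight $5$. If in addition all its sticks weigh $4$, then $F$ is a hexagon with nine chords and exactly two sticks. These have depth $3$, cross the same side, and cut off one end of it each.
\end{lemma}
\begin{proof}
Call a stick of depth at most $2$ \emph{short}. By Property~\ref{prp:short}, it cuts off a single corner $v$, and $d(v)\le2$. Only short sticks weigh more than $5$. Move their excess, at most $3$ each, to the corners they cut off. A corner receives at most twice, so every corner now holds at most $25$. If $F$ is not a polygon, then $\ell(F)\le30h(F)<32\alpha(F)$.

Let $F$ be a polygon with $h\ge4$. For a stick $s$ of depth $j$, let $t(s)$ be half its weight, rounded up; then $t(s)\le5-j$. For a side $g$, let $t(g)$ be the sum of $t(s)$ over the sticks of $F$ through $g$. Let $T$ be the sum over all sides, and $L$ the number of sides with $t(g)>0$. Since $\ell(F)\le30h-5M+2T$, it suffices to prove
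\begin{equation}\label{eq:goal}
5M-2T\ge64-2h
\end{equation}
and to examine equality. A stick of weight $5$ makes the bound on $\ell(F)$ strict.

\emph{A bound on $T$.} For an end $v$ of a side $g$, put $\pi^*(v,g)=5-j$ if a short stick of depth $j$ through $g$ cuts off $v$, and $\pi^*(v,g)=\pi(g)$ otherwise. By Properties~\ref{prp:deg} and~\ref{prp:short},
\[
d(v)+\pi^*(v,g)+\pi^*(v,g')\le5,
\]
unless $v$ is cut off by short sticks through both its sides. In that case $d(v)=0$, both depths are $2$, and the sum is $6$. Let $q$ be the number of these exceptional corners.

If a stick $s$ is the first crossing of $g$ from $v$, then $\pi^*(v,g)\ge t(s)$. So if $t(g)>0$, the number of sticks through $g$ and the two values $\pi^*(\cdot,g)$ sum to at least $t(g)+2$. Summing over the corners gives
\begin{equation}\label{eq:T}
M\ge T+2L-q.
\end{equation}
This is strict if some side carries just one stick and that stick weighs $4$, because then the stick is short or $\pi(g)=2$.

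Suppose that $q\ge1$. An exceptional corner has no chords. At most two edges cross the diagonal between its neighbours, so this diagonal is not a chord, by the maximality of the frame. Deleting the corner and applying Lemma~\ref{lem:convex} gives $M\ge16$, and $M\ge20$ if $h\le6$. As $q\le L$ and $L\ge2$, inequality~\eqref{eq:T} gives $5M-2T\ge3M+4>64-2h$.

So let $q=0$. Whenever $T\le M-4$ and $3M+2h>56$, inequality~\eqref{eq:goal} is strict. Suppose that a stick has depth $1$. The corner it cuts off has at most one chord, and again the diagonal between its neighbours is crossed at most twice and is not a chord. Deleting the corner gives $M\ge18$ for $h\le6$, $M\ge15$ for $h=7$, and $M\ge14$ for $h\ge8$. As $t(g)\le8$, both conditions hold.

We may therefore assume that $F$ has no stick of type A. Then $t(s)\le3$ and $t(g)\le6$, so $T\le M-4$ by~\eqref{eq:T}. Since $M\equiv h\pmod2$, only ten pairs have $3M+2h\le56$. The last row shows the bound on $T$ that~\eqref{eq:goal} requires.
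\[
\begin{array}{c|cccccccccc}
h&4&5&6&6&7&7&8&9&10&11\\
M&16&15&12&14&11&13&12&11&12&11\\\hline
T\le&12&10.5&4&9&2.5&7.5&6&4.5&8&6.5
\end{array}
\]

\emph{Sides with two sticks.} Call a side \emph{forked} if it carries two sticks from different corners. A side with $t(g)\ge4$ is forked. Indeed, it carries two sticks, one of them with $t(s)\ge2$. If they started at the same corner, they would have equal depth. Depth $2$ would make $F$ a triangle by Property~\ref{prp:short}. Depth $3$ would make their partners twins, so the two edges would have the same endpoints.

If $t(g)\ge5$, then both sticks are short, so both ends of $g$ have at most two chords. Indeed, otherwise one stick has depth $3$ and weight $4$. Then both partners have type B, and $t(g)=4$.

For a forked side $g$, place a new corner beyond $g$, extend both sticks to it, and regard $g$ as a chord. This raises $h$ by $1$ and $c$ by $3$, so it lowers $M$ by $1$. We may do this for several sides at once. By Property~\ref{prp:deg}, the chords of the new polygon satisfy the hypotheses of Lemma~\ref{lem:convex}. Hence there are at most $M-11$ forked sides. If the new polygon has nine corners and mass $11$, then Lemma~\ref{lem:convex}(ii) shows that $F$ has no further sticks. It also shows that each side used has a stick of depth $4$ and one of depth at least $3$, so that $t(g)\le3$.

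\emph{The ten pairs $(h,M)$.}
\begin{itemize}
\item $(4,16)$. We have $T\le12$. Equality needs two sides with $t(g)=6$, whose sticks do not weigh $4$.

\item $(5,15)$. If $T=11$, then $L=2$ and both sides are forked. A corner on neither side has mass $3$ and at most two sticks, so~\eqref{eq:T} is strict. Hence $T\le10$.

\item $(6,14)$. If $T=10$, then $L=2$ and some side has $t(g)\ge5$. Both its ends lack a chord, but only one diagonal is missing. So $T\le9$, and $T$ is even if all sticks weigh $4$.

\item $(7,11)$ and $(9,11)$. A blocked face has $T=0$. A face cannot be a copy of $H$: a stick or pass that crosses $16$ would cross $14$ or $36$, which have five crossings already. So $16$ would have only two crossings and belong to the frame.

\item $(7,13)$. If two adjacent corners had at most two chords each, then $c\le6+4<11$. So $t(g)\le4$ for all sides. If $T\ge8$, then $L=2$ and both sides are forked with $t(g)=4$. Adding two corners gives nine corners and mass $11$, a contradiction.

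\item $(8,12)$. If a side is forked, adding a corner shows that $T\le3$. Otherwise $T\le\min\{3L,12-2L\}\le6$. If $T=6$ and all sticks weigh $4$, then three sides carry one stick each, contrary to the strictness of~\eqref{eq:T}.

\item $(10,12)$. We have $T\le8$. If $T=8$ and all sticks weigh $4$, then two sides are forked, whereas $M-11=1$.

\item $(11,11)$. No side is forked, so $T\le\min\{3L,11-2L\}\le6$.

\item $(6,12)$. All nine chords are present. Every stick or pass crosses at least three chords, one of them of length $3$, and each chord of length $3$ admits only one such crossing. Every stick cuts off a single corner. If all sticks weigh $2$, then $T\le3$. Otherwise some stick has a partner of type B. The twin of that partner cannot continue as a pass, since it would have six crossings. So two sticks of depth $3$ and weight $4$ cross the same side. Label the corners $1,\dots,6$ so that this side is $61$. The sticks start at $2$ and $5$ and cross $14$ and $36$. A third stick would have to cut off $2$ or $5$, and would raise the depth of one of them. Hence $T=4$ and $F$ is as stated.\qedhere
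\end{itemize}
\end{proof}

\begin{lemma}\label{lem:rigid}
Let every face of the true-planar skeleton of a taut drawing $\Gamma$ be a full dodecagon. Then $\Gamma$ is not the result of an exchange.
\end{lemma}
\begin{proof}
Suppose that an exchange replaced $e$ by $g$, and draw $e$ together with $\Gamma$ tautly. The number of crossings dropped, so $g$ has at most four crossings in $\Gamma$. In particular it is neither a bridge nor one of the chords $02,05,14,36$. The copies of $H$ tile $\Sigma$. The missing diagonals $03$ and $04$ of a copy cross six chords and the bridge, so $e$ is not one of them. Hence $e$ crosses a side of a copy.

The chords $02,05,14,36$ cover all corners of $H$ and are connected under crossing. So every piece of $e$ crosses one of them. They have five crossings, so $g$ crosses each of them at least as often as $e$ does. It follows that all pieces of $e$ lie in the same heptagon of $\Sigma$, that $g$ is a chord of it, and that $e$ crosses none of the four chords twice. In particular, $e$ does not cross the side $06$.

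A stick that avoids the side $06$ has at least four crossings, unless it cuts off just one of the corners $0,3,4$. In that case it has at least three; for the corner $0$ these are with $02$, $05$ and the bridge. Since $e$ has at most five crossings with edges other than $g$, each of its two sticks cuts off one of $0,3,4$, and this corner is an endpoint of $g$. No chord joins two of these corners, so both sticks cut off the same one. Then $e$ crosses one of the four chords twice, a contradiction.
\end{proof}

\begin{theorem}\label{thm:5}
A $5$-planar drawing has at most $\frac{32}5(n-\chi)$ edges. It is optimal if and only if it is homotopic to a drawing in which every face of the true-planar skeleton is one of the two full dodecagons.
\end{theorem}
\begin{proof}
By~\eqref{eq:euler}, such a drawing has $(n-\chi)/5$ dodecagons, and so $(6+26)(n-\chi)/5$ edges. Conversely, make a given drawing taut and apply exchanges until it is reduced. Lemmas~\ref{lem:tri} and~\ref{lem:big} give $10m\le64(n-\chi)$.

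If the drawing is optimal, every face attains equality. Then there are no sticks of type A or C, so all sticks outside triangles weigh $4$. Thus every face is a triangle as in Lemma~\ref{lem:tri} or a hexagon as in Lemma~\ref{lem:big}.

The sticks of weights $6$ and $4$ are partners, of depths $1$ and $3$. So each triangle is attached to a hexagon along the side crossed by its twins, and the two form a copy of $H$ with the twins at corner $0$. Label the copy so that the third stick starts at $1$. This stick weighs $5$, so its partner is the third stick of another triangle. Both have depth at least $2$, so their edge crosses the frame only once, at a common side $06$. Hence the copies of $H$ pair up into full dodecagons. All sticks are accounted for and there are no passes, so the sides of the dodecagons are uncrossed. By Lemma~\ref{lem:rigid}, no exchange took place.
\end{proof}

\section{Further insights}\label{sec:more}

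A complete hexagon and a full dodecagon can both be triangulated by their own diagonals. This answers the question of~\cite{BKR17} for $k=4,5$.

\begin{corollary}
Every optimal $4$- or $5$-planar graph contains a spanning subgraph that triangulates the surface.
\end{corollary}

From now on let $\Sigma$ be the sphere.

\begin{corollary}
Optimal $4$-planar graphs on $n\ge3$ vertices exist exactly for even $n$, and optimal $5$-planar graphs exactly for $n\equiv2\pmod5$. For odd $n\ge7$, the maximum number of edges of a $4$-planar drawing is $6n-13$.
\end{corollary}
\begin{proof}
The conditions are necessary by~\eqref{eq:euler}. For existence, join two vertices by internally disjoint paths, all of length $3$ or all of length $6$, and fill the faces. For odd $n$, lengthen one of the paths of length $3$ by an edge. Fill the two resulting heptagons with their seven diagonals of length $2$ and with $03,36,26,25$.
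\end{proof}

For large $k$, the densest drawings are not made of polygons at all. The reason is the winding of edges around vertices, a phenomenon studied in~\cite{PTT}.

\begin{proposition}
For all sufficiently large $k$ and all $n\ge5$, no $k$-planar drawing with the maximum number of edges has a connected spanning true-planar skeleton.
\end{proposition}
\begin{proof}
With such a skeleton all faces are polygons. The chords of an $h$-gon, drawn straight, form a simple $k$-planar drawing on $h$ vertices, so there are at most $4.108\sqrt k\,h$ of them~\cite{PT}. Hence $m=O(\sqrt k\,n)$.

On the other hand, take five vertices and two disjoint circles that enclose disjoint pairs of them. Take an edge from one pair to the other that crosses each circle once. Twist it $i$ times along the first circle and $j$ times along the second, for $0\le i,j<N$. These $N^2$ edges have different Dehn--Thurston twist coordinates~\cite{PH}, so they are non-homotopic. They can be drawn so that any two cross at most $2N$ times. With $N=\lfloor(k/2)^{1/3}\rfloor$, disjoint copies give $k$-planar drawings with $\Omega(k^{2/3}n)$ edges.
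\end{proof}

We leave the following questions open.
\begin{itemize}
\item What are the optimal $6$-planar graphs? The bound conjectured in~\cite{BKR16} is $7n-14$. Complete heptagons attain this value, but so do drawings with a disconnected skeleton. Take nested $7$-cycles and fill the two discs with all diagonals. Between consecutive cycles $(u_i)$ and $(w_i)$, draw the edges $u_{i-1}u_{i+1}$, $w_{i-1}w_{i+1}$ and $u_iw_j$ for $-1\le j-i\le2$. This drawing is $6$-planar and has $7n-14$ edges.
\item What is the maximum number of edges of a $5$-planar drawing when $n\not\equiv2\pmod5$?
\item Do the densest $k$-planar graphs contain a spanning triangulation for every $k\ge6$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ack} E.~Ackerman. On topological graphs with at most four crossings per edge. \emph{Comput. Geom.} 85, 2019. arXiv:1509.01932.
\bibitem{BKR16} M.~A. Bekos, M.~Kaufmann, and C.~N. Raftopoulou. On the density of non-simple 3-planar graphs. In \emph{Graph Drawing}, 2016. arXiv:1602.04995.
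\bibitem{BKR17} M.~A. Bekos, M.~Kaufmann, and C.~N. Raftopoulou. On optimal 2- and 3-planar graphs. In \emph{SoCG}, 2017. arXiv:1703.06526.
\bibitem{BSW} R.~Bodendiek, H.~Schumacher, and K.~Wagner. \"Uber 1-optimale Graphen. \emph{Math. Nachr.} 117, 1984.
\bibitem{BFKP} A.~B\"ungener, J.~Franz, M.~Kaufmann, and M.~Pfister. A first view on the density of 5-planar graphs. arXiv:2505.24364.
\bibitem{BK} A.~B\"ungener and M.~Kaufmann. Improving the Crossing Lemma by characterizing dense 2-planar and 3-planar graphs. In \emph{Graph Drawing}, 2024. arXiv:2409.01733.
\bibitem{FM} B.~Farb and D.~Margalit. \emph{A Primer on Mapping Class Groups}. Princeton University Press, 2012.
\bibitem{GKT} M.~Goetze, M.~Kaufmann, and S.~Terziadis. On $t$-colorable $k$-plane drawings. In \emph{Graph Drawing}, 2026. arXiv:2607.25682.
\bibitem{PRTT} J.~Pach, R.~Radoi\v{c}i\'c, G.~Tardos, and G.~T\'oth. Improving the Crossing Lemma by finding more crossings in sparse graphs. \emph{Discrete Comput. Geom.} 36, 2006.
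\bibitem{PTT} J.~Pach, G.~Tardos, and G.~T\'oth. Crossings between non-homotopic edges. \emph{J. Combin. Theory Ser. B} 156, 2022.
\bibitem{PT} J.~Pach and G.~T\'oth. Graphs drawn with few crossings per edge. \emph{Combinatorica} 17, 1997.
\bibitem{PH} R.~C. Penner with J.~L. Harer. \emph{Combinatorics of Train Tracks}. Princeton University Press, 1992.
\end{thebibliography}

\end{document}
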